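\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{dsfont}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathds{E}}
\newcommand{\N}{\mathds{N}}
\newcommand{\one}{\mathds{1}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\phi}{\varphi}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\Sigmainv}{\Sigma_{\mathrm{inv}}}
\newcommand{\Sigmasim}{\Sigma/{\sim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Tail Sets and the Convergence of Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Gerlach's theorem that, for a bimeasurable measure
preserving system, the powers of the Perron-Frobenius operator converge strongly if and only if
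the forward images of every measurable set converge in the measure algebra.
Each of the two convergence statements, together with its limit, is read off from one explicit tail set.
No ergodic theorem, martingale theorem or compactness argument is needed.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Consider a probability space $(\Omega,\Sigma,\mu)$ and a measurable map
$\phi\colon\Omega\to\Omega$ that preserves $\mu$. We write $L^1$ for $L^1(\Omega,\Sigma,\mu)$.
The \emph{Perron-Frobenius operator} $P$ sends $f\in L^1$ to the density of the image of the
measure $f\mu$ under $\phi$. Its powers are thus determined by
\begin{equation}
\label{eqn:P}
\int_A P^nf\dx\mu=\int_{\phi^{-n}(A)}f\dx\mu\qquad(A\in\Sigma,\ n\in\N).
\end{equation}
As $\mu$ is preserved, $\int_{\phi^{-n}(A)}g\circ\phi^n\dx\mu=\int_A g\dx\mu$, which means that
\begin{equation}
\label{eqn:leftinverse}
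P^n(g\circ\phi^n)=g\qquad(g\in L^1,\ n\in\N).
\end{equation}

The system is called \emph{bimeasurable} if $\phi(A)\in\Sigma$ whenever $A\in\Sigma$.
In this case one can compare the evolution of densities with that of sets.
Put $d(A,B)\coloneqq\mu(A\triangle B)=\norm{\one_A-\one_B}_{L^1}$ and write $A\sim B$ if $d(A,B)=0$.
The resulting metric space $\Sigmasim$ is the \emph{measure algebra}, and $\phi^{-1}$ acts on it isometrically.

The $\sigma$-algebras $\Sigma_n\coloneqq\{\phi^{-n}(A):A\in\Sigma\}$ decrease, and the members of their
intersection $\Sigma_\infty$ are the \emph{tail sets}. Since the upper limit of a sequence of sets
is unaffected by dropping finitely many terms,
\begin{equation}
\label{eqn:tail}
B_n\in\Sigma_n\text{ for all }n\in\N\quad\Longrightarrow\quad
\limsup_{n\to\infty}B_n=\bigcap_{n\in\N}\bigcup_{k\geq n}B_k\in\Sigma_\infty.
\end{equation}
A set $F\subseteq\Omega$ is \emph{invariant} if $\phi^{-1}(F)=F$, and $A^*$ stands for the smallest invariant
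subset of $\Omega$ containing $A$. The measurable invariant sets form a $\sigma$-algebra
$\Sigmainv\subseteq\Sigma_\infty$. A bar over a sub-$\sigma$-algebra denotes its completion within $\Sigma$,
which consists of all sets in $\Sigma$ that are equivalent to one of its members.

The subject of this note is the following result of Gerlach \cite[Thm 1.1]{gerlach}.

\begin{theorem}
\label{thm:main}
For a bimeasurable measure preserving system $(\Omega,\Sigma,\mu;\phi)$ the following are equivalent.
\begin{enumerate}[(i)]
\item The sequence $(\phi^n(A))_{n\in\N}$ converges in $\Sigmasim$ for every $A\in\Sigma$.
\item The sequence $(P^nf)_{n\in\N}$ converges in $L^1$ for every $f\in L^1$.
\item $\overline{\Sigma_\infty}=\overline{\Sigmainv}$, i.e.\ every tail set is equivalent to a set in $\Sigmainv$.
\end{enumerate}
In this case $\phi^n(A)\to A^*$ in $\Sigmasim$ for every $A\in\Sigma$, and $P^nf\to\E(f|\Sigmainv)$ in $L^1$
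for every $f\in L^1$.
\end{theorem}

For ergodic systems, the equivalence of (i) and (iii) corresponds to Rokhlin's criterion for exactness
\cite{rokhlin}. The equivalence of (ii) and (iii) goes back to Lin \cite{lin} and Derriennic \cite{derriennic}.
For non-singular maps, condition (iii) has been related to image sets by Lenci \cite[Prop A.2]{lenci}, who
extends a criterion of Miernowski and Nogueira \cite[Lem 2.1]{mn}, and by Zweim\"uller \cite{zweimueller},
who works with essential images instead of set-theoretic ones.

The only earlier proof of the whole of Theorem \ref{thm:main} that we know of is the one in \cite{gerlach},
which runs through the cycle (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i).
Its second step rests on Lin's theorem on Banach space contractions \cite[Thm 4.3]{lin}.
Its third and longest step uses the mean ergodic theorem, shows that the supports of $P^n\one_A$ converge,
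and then passes from supports to images by an approximation argument involving all the sets $\phi^m(A)$.

We replace these two steps by applying (iii) to the tail sets
\[
\limsup_{n\to\infty}\phi^{-n}\bigl(\{P^nf>0\}\bigr)\qquad\text{and}\qquad
\bigcup_{n\in\N}\phi^{-n}\bigl(\phi^n(A)\bigr).
\]
The first one yields (ii) by a single chain of inequalities, see Section \ref{sec:densities}.
The second one, which is familiar from Rokhlin's criterion, yields (i) and the limit $A^*$ without any
reference to $P$. Both converse implications come from one identity, a streamlined form of the computation
in \cite[Lem 3.4]{gerlach}. Apart from the existence of $P$ and of $\E(f|\Sigmainv)$, only basic properties of
the integral are used.

As in \cite{gerlach}, the image of a nullset may have positive measure. For this reason we take
forward images of actual sets only, never of equivalence classes.

\section{Decay of Densities}
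\label{sec:densities}

The statement of the next lemma is known. It follows from Lin's theorem, and also from the reverse martingale
theorem, because $(P^nf)\circ\phi^n=\E(f|\Sigma_n)$. We prove it directly from \eqref{eqn:P}.
The device of building up a union backwards from its last set is borrowed from the proof of the maximal
inequality for reverse martingales; compare the treatment of martingale limits through set functions by
Andersen and Jessen \cite{aj}.

\begin{lemma}
\label{lem:decay}
If $f\in L^1$ satisfies $\int_Bf\dx\mu=0$ for all $B\in\Sigma_\infty$, then $\norm{P^nf}_{L^1}\to0$.
\end{lemma}
\begin{proof}
We may assume that $f$ is real. Put $\nu(B)\coloneqq\int_Bf\dx\mu$, fix representatives of the $P^nf$ and let
$B_n\coloneqq\phi^{-n}(\{P^nf>0\})\in\Sigma_n$. By \eqref{eqn:P} we have $\nu(B_n)=\norm{(P^nf)^+}_{L^1}$ and,
for every $C=\phi^{-n}(D)$ with $D\in\Sigma$,
\[
\nu(B_n\cup C)-\nu(C)=\nu(B_n\setminus C)=\int_{\{P^nf>0\}\setminus D}P^nf\dx\mu\geq0.
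\]
For $n<m$ this applies to $C=B_{n+1}\cup\dots\cup B_m\in\Sigma_n$. Hence
\[
\norm{(P^mf)^+}_{L^1}=\nu(B_m)\leq\nu(B_{m-1}\cup B_m)\leq\dots\leq\nu(B_n\cup\dots\cup B_m).
\]
Let first $m\to\infty$ and then $n\to\infty$. Since $\nu$ is continuous along monotone sequences of sets and
vanishes on $\Sigma_\infty$, we obtain from \eqref{eqn:tail} that
\[
\limsup_{m\to\infty}\,\norm{(P^mf)^+}_{L^1}\leq\nu\Bigl(\limsup_{n\to\infty}B_n\Bigr)=0.
\]
The same argument for $-f$ takes care of the negative parts.
\end{proof}

\section{Convergence of Sets and Densities}
\label{sec:main}

Before proving the theorem we recall the usual description of $A^*$ by orbits, which also appears in
\cite[Lem 3.5]{gerlach}.

\begin{lemma}
\label{lem:orbit}
For every $A\subseteq\Omega$ we have $A^*=\bigcup_{m,n\geq0}\phi^{-m}(\phi^n(A))$.
In particular, $A^*$ is measurable if $A\in\Sigma$ and the system is bimeasurable.
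\end{lemma}
\begin{proof}
The union consists of those points $x$ whose forward orbit merges with that of some point of $A$.
This holds for $x$ exactly when it holds for $\phi(x)$, so the union is an invariant superset of $A$.
On the other hand, an invariant superset of $A$ contains every $\phi^n(A)$ and thus every $\phi^{-m}(\phi^n(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) or (ii) $\Rightarrow$ (iii): Let $B\in\Sigma_\infty$. For every $n\in\N$ the set $B$ is a preimage under
$\phi^n$, so $B=\phi^{-n}(\phi^n(B))$, and $P^n\one_B=\one_{\phi^n(B)}$ by \eqref{eqn:leftinverse}.
The isometry $\phi^{-(n+1)}$ maps $\phi^{n+1}(B)$ to $B$ and $\phi^n(B)$ to $\phi^{-1}(B)$. Therefore
\[
d\bigl(B,\phi^{-1}(B)\bigr)=d\bigl(\phi^{n+1}(B),\phi^n(B)\bigr)=\norm{P^{n+1}\one_B-P^n\one_B}_{L^1}.
\]
As $n\to\infty$, the second term tends to $0$ under (i) and the third one does under (ii).
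Either way $B\sim\phi^{-1}(B)$. Hence $B\sim\phi^{-n}(B)$ for all $n$, and so
$B\sim\limsup_n\phi^{-n}(B)\in\Sigmainv$.

\smallskip
(iii) $\Rightarrow$ (ii): Let $f\in L^1$ and let $g$ be a $\Sigmainv$-measurable representative of
$\E(f|\Sigmainv)$. Its level sets are invariant, so $g\circ\phi=g$, and $Pg=g$ by \eqref{eqn:leftinverse}.
The integral of $f-g$ vanishes over every set in $\Sigmainv$ and thus, by (iii), over every tail set.
Lemma \ref{lem:decay} gives $P^nf-g=P^n(f-g)\to0$ in $L^1$.

\smallskip
(iii) $\Rightarrow$ (i): Let $A\in\Sigma$. The sets $H_n\coloneqq\phi^{-n}(\phi^n(A))\in\Sigma_n$ increase, so
their union is a tail set by \eqref{eqn:tail}. By (iii) it is equivalent to some $F\in\Sigmainv$. Thus
\[
\mu(\phi^n(A))=\mu(H_n)\to\mu(F)\qquad(n\to\infty).
\]
Since $F$ is invariant and $\mu$ is preserved, we have for all $m,n\geq0$
\[
\mu\bigl(\phi^{-m}(\phi^n(A))\setminus F\bigr)=\mu\bigl(\phi^n(A)\setminus F\bigr)=\mu(H_n\setminus F)=0.
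\]
Lemma \ref{lem:orbit} now shows that $\mu(A^*)\leq\mu(F)$. As $\phi^n(A)\subseteq A^*$, we conclude that
\[
d\bigl(\phi^n(A),A^*\bigr)=\mu(A^*)-\mu(\phi^n(A))\leq\mu(F)-\mu(\phi^n(A))\to0.\qedhere
\]
\end{proof}

\end{document}
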